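\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\pih}{\widehat{\pi}}
\newcommand{\Ccyc}{\cC[\omega^{(0)}]}
\newcommand{\shift}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}
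\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\title{Untwisting Graded Categories over Morava $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be the Morava $E$-theory of an algebraically closed field, at any
prime $p$ and height $n\ge1$, and let $\cC$ be the $\infty$-category of
$K(n)$-local $E$-modules. We show that an invertible object has only two
possible braidings over $E$, those of $E$ and of $\Sigma E$. We deduce that
every twisted graded category over $\cC$ is symmetric monoidally equivalent
to the untwisted one, and that the Picard spectrum of $\cC$ is a retract of
that of every nonzero commutative $\cC$-algebra. This lifts the theorem of
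Keidar and Ragimov on chromatic braiding characters to the symmetric monoidal
structures themselves, and proves the conjecture of Barthel, Carmeli, Schlank
and Yanovski that $\Mod_{\cC}$ is $(\Sph_{(p)},n+1)$-orientable.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cC$ be a presentably symmetric monoidal category with Picard spectrum
$\cC^\times$, and let $A$ be an abelian group. The category $\Gr_A\cC$ of
$A$-graded objects is symmetric monoidal under Day convolution. A map of
spectra $\varphi\colon A\to\Sigma\cC^\times$ twists this structure, through
the Thom construction, into a new symmetric monoidal category
$\Gr^\varphi_A\cC$. These twists were studied by Keidar and Ragimov
\cite{KR}. The basic example is the Koszul sign rule, which turns
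$\ZZ/2$-graded complex vector spaces into super vector spaces. That twist
cannot be undone, because no ordinary line has dimension $-1$.

In this paper $\cC$ is the category of $K(n)$-local modules over the Morava
$E$-theory $E=E_n(L)$, where $L$ is algebraically closed of characteristic
$p$ and $n\ge1$. The object $\Sigma E$ has dimension $-1$, so the Koszul
twist of $\Gr_\ZZ\cC$ can be undone. Other twists arise from higher roots of
unity. Let $I^{(n)}=\tau_{\ge0}\Sigma^nI_{\QQ_p/\ZZ_p}$ be the connective
cover of the shifted Brown--Comenetz dual of the sphere, and let
$\pih=\pi_0I^{(n+1)}$ be the Pontryagin dual of $\pi_{n+1}\Sph_{(p)}$.
Barthel, Carmeli, Schlank and Yanovski \cite{BCSY} construct an orientation
$\omega\colon I^{(n)}\to E^\times$, and the bottom $k$-invariant of
$I^{(n+1)}$ then gives a twist
\begin{equation}\label{eq:zeta}
  \zeta\colon\ \pih\longrightarrow\Sigma^2I^{(n)}
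  \xrightarrow{\ \Sigma^2\omega\ }\Sigma^2E^\times
  \longrightarrow\Sigma\cC^\times .
\end{equation}
The category $\Ccyc=\Gr^\zeta_{\pih}\cC$ is the chromatic counterpart of
super vector spaces. It has an invertible generator $E\shift{\alpha}$ in each
degree $\alpha\in\pih$.

Keidar and Ragimov compute the \emph{characters} of the symmetric group
actions on the tensor powers of $E\shift{\alpha}$, and find that they agree
with those of $E$ or of $\Sigma E$ \cite[Theorem~C]{KR}. They leave open
whether the actions themselves agree, and whether $\Ccyc$ is a nontrivial
twist. They show that its triviality is equivalent to the orientability
conjecture \cite[Conjecture~7.10]{BCSY}. We settle these questions.

\begin{alphtheorem}[Theorems \ref{thm:orientation} and \ref{thm:chromatic}]
\label{thm:A}
For every prime $p$ and height $n\ge1$:
\begin{enumerate}
\item The category $\Mod_\cC$ is $(\Sph_{(p)},n+1)$-orientable.
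\item There is a $\cC$-linear symmetric monoidal equivalence
  $\Ccyc\simeq\Gr_{\pih}\cC$.
\item The braiding of $E\shift{\alpha}$, as a map of spectra, is that of
  $\Sigma E$ if $p=2$, $n\le2$ and $\alpha\notin2\pih$. In all other cases
  it is that of $E$.
\end{enumerate}
\end{alphtheorem}

Apart from the character computation, the closest earlier result we know is
the $(\tau_{\le n}\Sph_{(p)},n+1)$-orientability of $\Mod_\cC$ proved in
\cite{BCSY}. It gives (1) when the $(n+1)$-st stable stem has no $p$-torsion.
Theorem~\ref{thm:A} is a special case of the results below, which concern all
twists.

\subsection{Braiding}

An invertible object $Z$ of a symmetric monoidal category $\cD$ is classified
by a map $\Sph\to\cD^\times$. Its \emph{braiding} is the connected cover
$\beta_Z\colon\tau_{\ge1}\Sph\to\Sigma\one_\cD^\times$ of this map. The
braiding records the actions of all the groups $\Sigma_m$ on the powers
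$Z^{\otimes m}$, together with their coherences. It sends
$\eta\in\pi_1\Sph$ to $\dim Z$.

\begin{alphtheorem}[Theorem \ref{thm:braiding} and
Corollary \ref{cor:vanishing}]\label{thm:B}
Evaluation at $\eta$ is an isomorphism
\[
  [\tau_{\ge1}\Sph,\Sigma E^\times]\xrightarrow{\ \sim\ }\{\pm1\}.
\]
Moreover, $[A,\Sigma\cC^\times]=0$ for every abelian group $A$.
\end{alphtheorem}

Burklund, Schlank and Yuan \cite{BSY} computed the connective cover of
$\hom(\ZZ,\cC^\times)$. Theorem~\ref{thm:B} adds the vanishing of the next
group, $\pi_{-1}$, which is where the twists live.

The proof combines two known theorems and uses no character theory. By the
Kahn--Priddy theorem \cite{KP}, a braiding is null as a map of \emph{spaces}
once it is null on $\B\Sigma_\ell$ for each prime $\ell$. Since $\pi_*E$ is
even and torsion-free, $\dim Z$ is the only obstruction to this. The Thom
spectrum of such a braiding is therefore nonzero. The universal orientability
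theorem of \cite{BSY}, a consequence of the chromatic Nullstellensatz, then
makes it null as a map of \emph{spectra}.

The passage between twists and braidings is due to \cite[\S4.1]{KR}. It is
also shown there that the underlying map of spaces determines the braiding
when the unit is truncated and $\Mod_\cC$ is highly connected; the unit $E$
is not truncated. The Kahn--Priddy map is the first stage of the resolution
of $\ZZ$ by Kuhn and Priddy \cite{KuP}, and the study of strict units of $E$
by means of symmetric groups goes back to Rezk and to Hopkins and Lurie.

\subsection{Twisted graded categories and Picard spectra}

By a \emph{$\cC$-algebra} we mean a $\cC$-linear presentably symmetric
monoidal category.

\begin{alphtheorem}[Theorems \ref{thm:retract} and \ref{thm:thom},
Corollary \ref{cor:untwist}]\label{thm:C}\leavevmode
\begin{enumerate}
\item For every nonzero $\cC$-algebra $\cD$, the map of spectra
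  $\cC^\times\to\cD^\times$ admits a retraction.
\item A map $X\to\Sigma\cC^\times$ from a connective spectrum is null if and
  only if its Thom category is nonzero.
\item For every $\EE_\infty$-monoid $M$, every twisted graded category
  $\Gr^\varphi_M\cC$ is equivalent to $\Gr_M\cC$ as a $\cC$-algebra.
\end{enumerate}
\end{alphtheorem}

When $\cD$ is the category of modules over a commutative ring in $\cC$, part
(1) is \cite[Theorem~8.1]{BSY}. Part (2) is their universal orientability
theorem one categorical level up. In particular, every twisted graded
category over $\cC$ has a fiber functor to $\cC$. This is a chromatic
analogue, for these categories, of Deligne's theorem \cite{Del}, with
$\Sigma E$ as the odd line. General $\cC$-algebras have no fiber functor,
since they can contain dualizable objects of non-integral dimension; see
\cite{Ram}.

In \cite{BCSY} it is observed that the conjecture would follow from an
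equivalence $\Map(C_p,\Mod_\cC^\times)\simeq\B^{n+2}C_p$. We do not prove
this statement about the Brauer spectrum; see Remark~\ref{rem:brauer}.

\subsection{Organization}

In Section~\ref{sec:braiding} we classify braidings, first as maps of spaces
and then, over $E$, as maps of spectra. In Section~\ref{sec:twisted} we
deduce Theorem~\ref{thm:C}. In Section~\ref{sec:orientation} we construct
the orientation, identify the $p$-local $\pi$-torsion part of $\cC^\times$,
and determine the braiding of $E\shift{\alpha}$. The last step does not use
\cite[Theorem~C]{KR}, and so gives a new proof of it.

\subsection{Conventions}

\begin{enumerate}
\item `Category' means $\infty$-category. The symbols $p,n,L,E,\cC$ keep the
  meaning given above. For $E$-modules, $K(n)$-local and $T(n)$-local mean
  the same.
\item We write $\hom(X,Y)$ for the full, non-connective mapping spectrum and
  $[X,Y]$ for its $\pi_0$. Abelian groups are regarded as spectra in degree
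  $0$.
\item For a symmetric monoidal category $\cD$, we write $\cD^\times$ for its
  Picard spectrum, $\Pic(\cD)=\pi_0\cD^\times$, and $\one_\cD^\times$ for its
  spectrum of units. Thus $\Sigma\one_\cD^\times=\tau_{\ge1}\cD^\times$.
\item We write $\Mod_\cD=\Mod_\cD(\mathrm{Pr}^{\mathrm L})$, with the size
  conventions of \cite{KR}. Thus
  $\Sigma\cD^\times=\tau_{\ge1}\Mod_\cD^\times$.
\item A spectrum is $\pi$-finite if it is connective and truncated, with
  finite homotopy groups.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Braiding}\label{sec:braiding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \S\ref{ssec:spaces} we show that, over an even torsion-free unit, the
underlying map of spaces of a braiding depends only on a sign. This step has
no chromatic input. In \S\ref{ssec:spectra} we specialize to $E$ and recover
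the map of spectra.

\subsection{The braiding as a map of spaces}\label{ssec:spaces}

\begin{definition}
Let $U$ be a connective spectrum. The \emph{sign} of a map
$\beta\colon\tau_{\ge1}\Sph\to\Sigma U$ is
$\sgn(\beta)=\beta_*(\eta)\in\pi_0U$. This defines a homomorphism from
$[\tau_{\ge1}\Sph,\Sigma U]$ to the $2$-torsion subgroup of $\pi_0U$.
\end{definition}

For an invertible object $Z$ we have $\sgn(\beta_Z)=\dim Z$
\cite[Proposition~3.20]{CSY}. For a prime $\ell$, put
$B_\ell=(\Sigma^\infty\B\Sigma_\ell)_{(\ell)}$.

\begin{theorem}[Kahn--Priddy \cite{KP}]\label{thm:KP}
For every prime $\ell$ there is a map of spectra
$\lambda_\ell\colon B_\ell\to\tau_{\ge1}\Sph_{(\ell)}$ such that
$\Omega^\infty\lambda_\ell$ has a section up to homotopy.
\end{theorem}

\begin{lemma}\label{lem:Bl}
Let $U$ be a connective spectrum such that $\pi_jU$ is zero for odd $j$ and
torsion-free for even $j>0$. Then a map $B_\ell\to\Sigma U$ that is zero on
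$\pi_1$ is null.
\end{lemma}

\begin{proof}
As $B_\ell$ is connected,
$[B_\ell,\Sigma\pi_0U]=\Hom(\pi_1B_\ell,\pi_0U)$. The map therefore lifts to
$Y=\tau_{\ge2}\Sigma U$, whose homotopy groups are torsion-free and lie in
odd degrees.

By the transfer, $B_\ell$ is a retract of $\Sigma^\infty\B C_\ell$. For odd
$j>0$ and any abelian group $N$, the group $H^j(C_\ell;N)$ is the
$\ell$-torsion of $N$. Hence $H^j(B_\ell;\pi_jY)=0$ for all $j$, so every map
$B_\ell\to\tau_{\ge j}Y$ lifts to $\tau_{\ge j+1}Y$. Lifting successively,
our map factors through $\lim_j\tau_{\ge j}Y\simeq0$.
\end{proof}

\begin{proposition}\label{prop:spaces}
Let $U$ be as in Lemma~\ref{lem:Bl}. If
$\beta\colon\tau_{\ge1}\Sph\to\Sigma U$ has trivial sign, then
$\Omega^\infty\beta$ is nullhomotopic.
\end{proposition}

\begin{proof}
The positive stable stems are finite, so we may form
\[
  \lambda=\bigoplus_\ell\lambda_\ell\colon\
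  \bigoplus_\ell B_\ell\longrightarrow
  \bigoplus_\ell\tau_{\ge1}\Sph_{(\ell)}\simeq\tau_{\ge1}\Sph .
\]
The $\ell$-th summands on both sides are $(2\ell-3)$-connective, so both sums
are also products. By Theorem~\ref{thm:KP}, $\Omega^\infty\lambda$ has a
section $s$. Since $\eta$ generates $\pi_1\Sph$, the map $\beta$ is zero on
$\pi_1$. By Lemma~\ref{lem:Bl}, $\beta\lambda$ is null on every summand, and
hence null. Therefore
$\Omega^\infty\beta\simeq\Omega^\infty(\beta\lambda)\circ s$ is null.
\end{proof}

\begin{corollary}
Let $\cD$ be a symmetric monoidal category such that $\one_\cD^\times$ is as
in Lemma~\ref{lem:Bl}, and let $Z\in\cD$ be invertible. For every $m$, the
map $\B\Sigma_m\to\B\one_\cD^\times$ classifying the action on
$Z^{\otimes m}$ depends, up to homotopy, only on $\dim Z$.
\end{corollary}

\begin{proof}
This map is the composite of $\Omega^\infty\beta_Z$ with a fixed map
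$\B\Sigma_m\to\Omega^\infty\tau_{\ge1}\Sph$ \cite[\S3.1]{KR}. If
$\dim Z=\dim Z'$, apply Proposition~\ref{prop:spaces} to
$\beta_Z-\beta_{Z'}$.
\end{proof}

\subsection{The braiding over Morava \texorpdfstring{$E$}{E}-theory}
\label{ssec:spectra}

For a connective spectrum $X$ and a map $f\colon X\to\cC^\times$, let
$\Th(f)\in\cC$ be the colimit of
$\Omega^\infty X\to\Omega^\infty\cC^\times\to\cC$. As an object of $\cC$, it
depends only on $\Omega^\infty f$. We use two results of Burklund, Schlank
and Yuan, both valid for every algebraically closed $L$.

\begin{theorem}[{\cite[\S8.3 and Theorem~8.17]{BSY}}]\label{thm:BSY}
\leavevmode
\begin{enumerate}
\item A map $f\colon X\to\cC^\times$ of connective spectra is null if and
  only if $\Th(f)\ne0$.
\item There is an equivalence
  $\tau_{\ge0}\hom(\ZZ,\cC^\times)\simeq\Sigma^{n+2}\ZZ_p\oplus\Sigma L^\times$.
\end{enumerate}
\end{theorem}

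\begin{theorem}\label{thm:braiding}
The sign is an isomorphism
$[\tau_{\ge1}\Sph,\Sigma E^\times]\to\{\pm1\}$. The two classes are
$\beta_E$ and $\beta_{\Sigma E}$.
\end{theorem}

\begin{proof}
We have $\pi_*E=W(L)[[u_1,\dots,u_{n-1}]][u^{\pm1}]$ with $|u|=2$. Thus
$E^\times$ is as in Lemma~\ref{lem:Bl}. As $\pi_0E$ is a domain of
characteristic zero, the $2$-torsion of $\pi_0E^\times$ is $\{\pm1\}$. The
sign is onto because $\dim\Sigma E=-1$.

Suppose that $\sgn(\beta)=1$, and let $f$ be the composite of $\beta$ with
$\Sigma E^\times\to\cC^\times$. By Proposition~\ref{prop:spaces},
$\Omega^\infty f$ is null. So $\Th(f)$ is the constant colimit of $E$ over
the nonempty space $\Omega^\infty\tau_{\ge1}\Sph$. It has $E$ as a retract,
and in particular is nonzero. By Theorem~\ref{thm:BSY}(1), $f$ is null.
Finally, $\tau_{\ge1}\Sph$ is connected, so
$[\tau_{\ge1}\Sph,\Sigma E^\times]\cong[\tau_{\ge1}\Sph,\cC^\times]$, and
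$\beta$ is null.
\end{proof}

Write $G=\hom(\ZZ,\cC^\times)$. For an abelian group $A$ we have
$\hom(A,\cC^\times)\simeq\hom_\ZZ(A,G)$, which gives exact sequences
\begin{equation}\label{eq:uct}
  0\to\Ext(A,\pi_{j+1}G)\to\pi_j\hom(A,\cC^\times)\to\Hom(A,\pi_jG)\to0 .
\end{equation}

\begin{corollary}\label{cor:vanishing}
For every abelian group $A$, we have $[A,\Sigma\cC^\times]=0$ and
$[A,\cC^\times]=0$.
\end{corollary}

\begin{proof}
As in \cite[\S4.1]{KR}, the cofiber sequence
$\tau_{\ge1}\Sph\to\Sph\to\ZZ$ gives an exact sequence
\[
  \pi_0G\longrightarrow\Pic(\cC)\xrightarrow{\ Z\mapsto\beta_Z\ }
  [\tau_{\ge1}\Sph,\cC^\times]\longrightarrow\pi_{-1}G
  \longrightarrow\pi_{-1}\cC^\times=0 .
\]
The second map is onto by Theorem~\ref{thm:braiding}, so $\pi_{-1}G=0$. By
Theorem~\ref{thm:BSY}(2), $\pi_0G=0$, and $\pi_1G=L^\times$ is divisible.
Now take $j=-1$ and $j=0$ in \eqref{eq:uct}.
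\end{proof}

The same sequence recovers the known fact that
$\Pic(\cC)=\{E,\Sigma E\}\cong\ZZ/2$.

The classification of braidings descends to finite residue fields. This is
not needed in the rest of the paper.

\begin{proposition}
Let $E(k)$ be the Morava $E$-theory of a formal group of height $n$ over a
finite field $k$. The sign is an isomorphism
$[\tau_{\ge1}\Sph,\Sigma E(k)^\times]\to\{\pm1\}$.
\end{proposition}

\begin{proof}
Take $L=\overline{k}$, and let $\sigma$ be the Frobenius of $L$ over $k$. It
acts on $E$ as an $\EE_\infty$-$E(k)$-algebra \cite{GH}. The map $\sigma-1$
is onto on $W(L)$, and hence on $\pi_jE^\times$ for $j>0$. It is also onto on
$\pi_0E^\times$. Indeed, this group is complete for the filtration by powers
of the maximal ideal, and on the graded pieces we get the maps
$x\mapsto x^{|k|-1}$ on $L^\times$ and $x\mapsto x^{|k|}-x$ on copies of $L$.
In each degree the kernel is $\pi_jE(k)^\times$. So there is a fiber sequence
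$E(k)^\times\to E^\times\xrightarrow{\sigma-1}E^\times$.

The group $[\ZZ,\Sigma E^\times]$ injects into $[\ZZ,\cC^\times]=0$, so the
restriction $\pi_0E^\times\to[\tau_{\ge1}\Sph,E^\times]$ is onto. Hence
$\sigma-1$ is onto on $[\tau_{\ge1}\Sph,E^\times]$. It follows that
$[\tau_{\ge1}\Sph,\Sigma E(k)^\times]$ injects into
$[\tau_{\ge1}\Sph,\Sigma E^\times]\cong\{\pm1\}$. The braiding of
$\Sigma E(k)$ has sign $-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twisted graded categories}\label{sec:twisted}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \S\ref{ssec:picard} we turn Corollary~\ref{cor:vanishing} into an
extension criterion for maps to $\cC^\times$. In \S\ref{ssec:thom} we apply
it to Thom categories.

\subsection{Maps to the Picard spectrum}\label{ssec:picard}

\begin{proposition}\label{prop:extension}
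Let $u\colon X\to Y$ be a map of connective spectra, and let $F$ be the
connective cover of its fiber. A map $f\colon X\to\cC^\times$ extends along
$u$ if and only if $\Th(f|_F)\ne0$.
\end{proposition}

\begin{proof}
If $f$ extends, then $f|_F$ is null and its Thom spectrum is nonzero.

Conversely, suppose $\Th(f|_F)\ne0$. By Theorem~\ref{thm:BSY}(1), $f|_F$ is
null, so $f$ extends to the cofiber $X'$ of $F\to X$. Let $\Phi$ be the fiber
of $u$ in spectra. It is $(-1)$-connective, and
$A=\pi_{-1}\Phi$ is the cokernel of $\pi_0u$. By the octahedral axiom, the
cofiber of $X'\to Y$ is $\Sigma(\Phi/F)\simeq A$. The obstruction to
extending from $X'$ to $Y$ therefore lies in $[A,\Sigma\cC^\times]$, which
vanishes by Corollary~\ref{cor:vanishing}.
\end{proof}

\begin{theorem}\label{thm:retract}
For every nonzero $\cC$-algebra $\cD$, the map $\cC^\times\to\cD^\times$
admits a retraction.
\end{theorem}

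\begin{proof}
Let $f\colon F\to\cC^\times$ be the connective cover of the fiber of this
map. The functor $\cC\to\cD$ preserves colimits, and $F\to\cD^\times$ is
null. So $\Th(f)$ is sent to the constant colimit of $\one_\cD$ over
$\Omega^\infty F$. This has $\one_\cD\ne0$ as a retract, so $\Th(f)\ne0$. By
Proposition~\ref{prop:extension}, the identity of $\cC^\times$ extends to
$\cD^\times$.
\end{proof}

\subsection{Thom categories}\label{ssec:thom}

Let $M$ be an $\EE_\infty$-monoid and $\varphi\colon M\to\Mod_\cC^\times$ an
$\EE_\infty$-map. Its \emph{Thom category} $\Gr^\varphi_M\cC$ is the colimit
of $\varphi$ in $\Mod_\cC$. This is a $\cC$-algebra, and for $\varphi=0$ it
is $\Gr_M\cC$. It is called a \emph{twisted graded category} when $\varphi$
is given a nullhomotopy as an $\EE_1$-map.

When $M=X$ is a connective spectrum, maps of $\cC$-algebras
$\Gr^\varphi_X\cC\to\cD$ correspond to nullhomotopies of
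$X\to\Mod_\cC^\times\to\Mod_\cD^\times$ (\cite{ACB}, \cite[\S2.2]{KR}). The
cofiber of $\Sigma\cD^\times\to\Mod_\cD^\times$ is discrete, so
$\Map(X,\Sigma\cD^\times)\to\Map(X,\Mod_\cD^\times)$ is an inclusion of
components. Thus, when $\varphi$ lands in $\Sigma\cC^\times$, these are also
the nullhomotopies of $X\to\Sigma\cC^\times\to\Sigma\cD^\times$.

\begin{theorem}\label{thm:thom}
For a connective spectrum $X$ and a map
$\varphi\colon X\to\Sigma\cC^\times$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is null.
\item $\Gr^\varphi_X\cC\simeq\Gr_X\cC$ as $\cC$-algebras.
\item There is a map of $\cC$-algebras $\Gr^\varphi_X\cC\to\cC$.
\item $\Gr^\varphi_X\cC\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are
immediate, the second by means of the map $X\to0$. Assume (4) and put
$\cD=\Gr^\varphi_X\cC$. The identity of $\cD$ gives a nullhomotopy of
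$X\to\Sigma\cC^\times\to\Sigma\cD^\times$. Composing with the suspension of
the retraction of Theorem~\ref{thm:retract} shows that $\varphi$ is null.
\end{proof}

\begin{corollary}\label{cor:untwist}
There is an equivalence of $\cC$-algebras $\Gr^\varphi_M\cC\simeq\Gr_M\cC$
in each of the following cases:
\begin{enumerate}
\item $M$ is an abelian group and $\varphi\colon M\to\Sigma\cC^\times$ is
  arbitrary.
\item $M$ is any $\EE_\infty$-monoid and $\varphi\colon M\to\Mod_\cC^\times$
  is null as an $\EE_1$-map.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), $\varphi$ is null by Corollary~\ref{cor:vanishing}. In case (2),
$\varphi$ factors through a map $\varphi'\colon X\to\Mod_\cC^\times$ from the
group completion $X$ of $M$. The underlying $\EE_1$-group of $X$ is the
$\EE_1$-group completion $\Omega\B M$, so $\varphi'$ is also $\EE_1$-null.
Hence $\varphi'$ lifts to $\Sigma\cC^\times$, and its Thom category is
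equivalent, as a category, to $\Gr_X\cC\ne0$. By Theorem~\ref{thm:thom},
$\varphi'$ is null, and so is $\varphi$.
\end{proof}

\begin{remark}
The equivalence need not respect a given $\EE_1$-identification with Day
convolution, and we can list the possible identifications. For an abelian
group $A$, the space of $\EE_\infty$-lifts of the monoidal category
$\Gr_A\cC$ is the fiber of
$\Map(A,\Sigma\cC^\times)\to\Map_{\EE_1}(A,\Sigma\cC^\times)$
\cite[Theorem~A]{KR}. By Corollary~\ref{cor:vanishing}, the source is simply
connected. So the set of lifts is $\pi_0\Map_{\EE_1}(A,\cC^\times)$. For
$A=\ZZ$ it has two elements, the Day and Koszul structures, which are
exchanged by applying $\Sigma^m$ in degree $m$.
\end{remark}

\begin{remark}\label{rem:brauer}
Corollary~\ref{cor:vanishing} shows that
$[A,\Mod_\cC^\times]\to\Hom(A,\pi_0\Mod_\cC^\times)$ is injective for every
abelian group $A$. We do not know whether it is zero, even for $A=C_p$.
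\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orientability}\label{sec:orientation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \S\ref{ssec:orientation} we prove the orientability conjecture, and in
\S\ref{ssec:roots} we show that the orientation accounts for all $p$-local
$\pi$-torsion in $\cC^\times$. In \S\ref{ssec:chromatic} we use this to
decide which of the two braidings each $E\shift{\alpha}$ has.

\subsection{The spherical orientation}\label{ssec:orientation}

Let $\cD$ be an $\infty$-semiadditive presentably symmetric monoidal
category. A map $I^{(m)}\to\one_\cD^\times$ defines a Fourier transform
\[
  \one_\cD[M]\longrightarrow\one_\cD^{\Map(M,I^{(m)})}
\]
for each $m$-truncated $p$-local $\pi$-finite spectrum $M$. The map is an
\emph{$(\Sph_{(p)},m)$-orientation} if all of these are equivalences. A map
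$\Sigma^mC_p\to\one_\cD^\times$ is an \emph{$(\FF_p,m)$-orientation} if the
analogous condition holds for $\FF_p$-modules $M$. The unit of $\Mod_\cC$ is
$\cC$, so its orientations are maps to $\cC^\times$. We need the following
facts.

\begin{theorem}[{\cite[Theorem~7.8, \S4.4, Theorem~5.15]{BCSY}}]
\label{thm:BCSY}\leavevmode
\begin{enumerate}
\item The category $\cC$ has an $(\Sph_{(p)},n)$-orientation
  $\omega\colon I^{(n)}\to E^\times$.
\item A map $I^{(m)}\to\one_\cD^\times$ is an $(\Sph_{(p)},m)$-orientation
  if and only if its restriction to $\Sigma^mC_p$ is an
  $(\FF_p,m)$-orientation.
\item A map $\Sigma^nC_p\to E^\times$ is an $(\FF_p,n)$-orientation of $\cC$
  if and only if its delooping $\Sigma^{n+1}C_p\to\cC^\times$ is an
  $(\FF_p,n+1)$-orientation of $\Mod_\cC$.
\end{enumerate}
\end{theorem}

Part (1) passes from $\overline{\FF}_p$ to any $L$ by base change. Fix such
an $\omega$. The connected cover of $I^{(n+1)}$ gives a cofiber sequence
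\[
  \Sigma I^{(n)}\longrightarrow I^{(n+1)}\longrightarrow\pih
  \longrightarrow\Sigma^2I^{(n)},
\]
whose last map is the first map of \eqref{eq:zeta}.

\begin{theorem}\label{thm:orientation}
The composite $\Sigma I^{(n)}\to\Sigma E^\times\to\cC^\times$ extends to a
map
\[
  \overline\omega\colon I^{(n+1)}\longrightarrow\cC^\times .
\]
The space of extensions is equivalent to $\B^{n+1}\pi_{n+1}\Sph_{(p)}$; in
particular, $\overline\omega$ is unique up to homotopy. It is an
$(\Sph_{(p)},n+1)$-orientation of $\Mod_\cC$.
\end{theorem}

\begin{proof}
An extension is the same as a nullhomotopy of $\zeta$, and
$\zeta\in[\pih,\Sigma\cC^\times]=0$ by Corollary~\ref{cor:vanishing}. The
space of extensions is then a torsor under $\Map(\pih,\cC^\times)$. The group
$\pih$ is a finite $p$-group and $L^\times$ is uniquely $p$-divisible. By
\eqref{eq:uct} and Theorem~\ref{thm:BSY}(2), the only homotopy group of this
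mapping space that can be nonzero is
$\Ext(\pih,\ZZ_p)\cong\pi_{n+1}\Sph_{(p)}$, in degree $n+1$.

The restriction of $\overline\omega$ to $\Sigma^{n+1}C_p$ is the delooping of
the restriction of $\omega$ to $\Sigma^nC_p$. So $\overline\omega$ is an
orientation by Theorem~\ref{thm:BCSY}(2) and (3).
\end{proof}

\begin{corollary}
For every $(n+1)$-truncated $p$-local $\pi$-finite spectrum $M$, the Fourier
transform is a symmetric monoidal equivalence
\[
  \mathrm{Fun}(\Omega^\infty M,\cC)\xrightarrow{\ \sim\ }
  \mathrm{Fun}(\Map(M,I^{(n+1)}),\cC)
\]
from Day convolution to the pointwise tensor product.\qed
\end{corollary}

In \cite{BCSY} this is proved under the assumption that the map
$\pi_{n+1}\Sph\otimes\pi_0M\to\pi_{n+1}M$ vanishes.

\subsection{Roots of unity in the Picard spectrum}\label{ssec:roots}

\begin{proposition}\label{prop:torsion}
For every $p$-local $\pi$-finite spectrum $M$, composition with
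$\overline\omega$ is an equivalence
$\Map(M,I^{(n+1)})\simeq\Map(M,\cC^\times)$.
\end{proposition}

\begin{proof}
We first compare $\hom(C_p,I^{(n+1)})$ and $\hom(C_p,\cC^\times)$ in degrees
$\ge-1$. The cofiber of $I^{(n+1)}\to\Sigma^{n+1}I_{\QQ_p/\ZZ_p}$ is
$(-1)$-truncated, and
$\hom(C_p,\Sigma^{n+1}I_{\QQ_p/\ZZ_p})\simeq\Sigma^{n+1}C_p$. So in this
range the first spectrum has a single nonzero homotopy group, $C_p$ in degree
$n+1$. By \eqref{eq:uct}, Theorem~\ref{thm:BSY}(2) and
Corollary~\ref{cor:vanishing}, the same holds for the second.

The map between these two groups is nonzero. Otherwise
$\omega|_{\Sigma^nC_p}$ would be null, and its Fourier transform
$E[\Sigma^nC_p]\to E^{C_p}$ would factor through $E$ and could not be an
equivalence.

Let $Q$ be the fiber of $\overline\omega$ in spectra. We have shown that
$\pi_j\hom(M,Q)=0$ for all $j\ge-1$ when $M=C_p$. This property of $M$ is
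closed under suspensions and extensions, so it holds for all $p$-local
$\pi$-finite $M$. The claim follows.
\end{proof}

Since $I^{(n+1)}$ is a filtered colimit of $p$-local $\pi$-finite spectra,
this identifies it with the $p$-local $\pi$-torsion part of $\cC^\times$. The
corresponding result for $E^\times$ in \cite{BCSY} sees the stable stems up
to degree $n$. The Picard spectrum sees one more.

\subsection{The chromatic braiding}\label{ssec:chromatic}

It remains to compute $\pi_0\overline\omega\colon\pih\to\Pic(\cC)\cong\ZZ/2$.
Let $j\colon\Sph\to\mathrm{Sp}^\times$ classify $\Sigma\Sph$. For $k\ge2$,
let $T_k$ be the Thom spectrum of the restriction of $j$ to
$\tau_{\ge k}\Sph$. It is a commutative ring spectrum that does not depend on
$n$.

\begin{lemma}\label{lem:Tk}
Let $p=2$. Then $\pi_0\overline\omega$ is nonzero if and only if
$K(n)\otimes T_k\ne0$ for some $k$.
\end{lemma}

\begin{proof}
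Let $j_E\colon\Sph\to\cC^\times$ classify $\Sigma E$. Its restriction to
$\tau_{\ge k}\Sph$ has Thom spectrum $L_{K(n)}(E\otimes T_k)$. By
Theorem~\ref{thm:BSY}(1), this restriction is null exactly when
$K(n)\otimes T_k\ne0$.

If $\pi_0\overline\omega\ne0$, then $j_E$ factors through the
$(n+1)$-truncated spectrum $I^{(n+1)}$. So it is null on
$\tau_{\ge n+2}\Sph$.

Conversely, suppose that $j_E$ is null on $\tau_{\ge k}\Sph$, so that it
factors through a map $g\colon\tau_{\le k-1}\Sph\to\cC^\times$. As
$[\ZZ,\cC^\times]=0$, the restriction
\[
  [\tau_{\le k-1}\Sph,\cC^\times]\longrightarrow
  [\tau_{[1,k-1]}\Sph,\cC^\times]
\]
is injective. Its target is killed by an integer $N\ge1$, because
$\tau_{[1,k-1]}\Sph$ is $\pi$-finite. Hence $g$ factors through the
$\pi$-finite spectrum $(\tau_{\le k-1}\Sph)/N$. This is the sum of its
$2$-primary part $M$ and an odd part, and the odd part maps trivially to
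$\Pic(\cC)\cong\ZZ/2$. So $\Sigma E$ is in the image of $\pi_0M$. By
Proposition~\ref{prop:torsion}, the map $M\to\cC^\times$ factors through
$\overline\omega$.
\end{proof}

\begin{proposition}\label{prop:parity}
For $\alpha\in\pih$, we have $\overline\omega(\alpha)\simeq\Sigma E$ if
$p=2$, $n\le2$ and $\alpha\notin2\pih$. Otherwise
$\overline\omega(\alpha)\simeq E$.
\end{proposition}

\begin{proof}
If $p$ is odd, every homomorphism $\pih\to\ZZ/2$ is zero. So let $p=2$.

At height $3$ we have $\pih=0$, because $\pi_4\Sph=0$. By
Lemma~\ref{lem:Tk}, every $T_k$ is $K(3)$-acyclic. By a theorem of Hahn
\cite{Hahn} (see also \cite{BSY}), a $K(m)$-acyclic commutative ring spectrum
is $K(m+1)$-acyclic. Hence every $T_k$ is $K(n)$-acyclic for all $n\ge3$, and
$\pi_0\overline\omega=0$ at these heights by Lemma~\ref{lem:Tk}.

The map $j$ factors through the $J$-homomorphism
$\mathrm{ko}\to\mathrm{Sp}^\times$. Together with the string orientation
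\cite{AHR}, this gives ring maps $T_8\to\mathrm{MString}\to\mathrm{tmf}$. The
spectrum $\mathrm{tmf}$ is neither $K(1)$- nor $K(2)$-acyclic, so the same is
true of $T_8$. Hence $\pi_0\overline\omega\ne0$ for $n=1,2$. At these heights
$\pih$ is cyclic, of order $2$ and $8$ respectively, so the kernel of
$\pi_0\overline\omega$ is $2\pih$.
\end{proof}

We recall how $E\shift{\alpha}$ arises in \cite[\S5.1]{KR}. The category
$\Ccyc$ is the direct sum of the $\cC$-modules $\zeta(\alpha)$. The
tautological nullhomotopy of
$\pih\to\Sigma\cC^\times\to\Sigma\,\Ccyc^\times$ gives a map
\[
  \iota\colon I^{(n+1)}\longrightarrow\Ccyc^\times
\]
extending $\Sigma I^{(n)}\to\cC^\times\to\Ccyc^\times$. A point of
$I^{(n+1)}$ over $\alpha$ determines an equivalence
$\cC\simeq\zeta(\alpha)$, and $\iota$ sends it to the image of $E$ in this
summand. This object $\iota(\alpha)$ is $E\shift{\alpha}$.

\begin{theorem}\label{thm:chromatic}
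There is an equivalence of $\cC$-algebras $\Ccyc\simeq\Gr_{\pih}\cC$, and a
map of $\cC$-algebras $\Psi\colon\Ccyc\to\cC$ with
\[
  \Psi(E\shift{\alpha})\simeq
  \begin{cases}
    \Sigma E, & p=2,\ n\le2\text{ and }\alpha\notin2\pih,\\
    E, & \text{otherwise.}
  \end{cases}
\]
The braidings of $E\shift{\alpha}$ and $\Psi(E\shift{\alpha})$ are homotopic
as maps of spectra $\tau_{\ge1}\Sph\to\Sigma E^\times$.
\end{theorem}

\begin{proof}
The equivalence and the existence of $\Psi$ follow from
Corollary~\ref{cor:vanishing} and Theorem~\ref{thm:thom}. Since $\Psi$ is a
map of $\cC$-algebras, $\Psi\iota$ extends $\Sigma I^{(n)}\to\cC^\times$. By
the uniqueness in Theorem~\ref{thm:orientation},
$\Psi\iota\simeq\overline\omega$. Thus
$\Psi(E\shift{\alpha})\simeq\overline\omega(\alpha)$, which is given by
Proposition~\ref{prop:parity}.

The inclusion $\cC\to\Ccyc$ of the degree zero summand identifies the
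spectrum of units of $\Ccyc$ with $E^\times$. As $\Psi$ is a retraction of
this inclusion, it induces the identity of $E^\times$. Being symmetric
monoidal, it therefore preserves braidings.
\end{proof}

Passing to characters of the $\Sigma_m$-actions recovers
\cite[Theorem~C]{KR}.

\end{document}
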